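\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,tikz,hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fus}{\mathop{\vcenter{\hbox{\Large$\boxtimes$}}}\nolimits}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Diff}{Diff}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\title{Conformal blocks from arcs and slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

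\begin{abstract}
Bartels, Douglas, and Henriques showed that a conformal net of finite index
assigns a projective Hilbert space to every compact oriented topological
surface with smooth boundary, that mapping classes act on these spaces, and
that gluing along intervals and circles corresponds to Connes fusion. We give
a short proof of these results. A surface with boundary is cut into discs along
disjoint arcs, and a surgery argument shows that the choice of arcs does not
matter. This step is valid for nets of arbitrary index. Closed surfaces, and
gluing along circles, are reduced to that case by cutting slits.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Conformal nets and conformal blocks}
A chiral conformal field theory should attach to every surface a space of
conformal blocks, on which the mapping class group acts projectively, and which
can be computed by cutting the surface into pieces. For theories described by
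conformal nets there is a natural candidate. A conformal net $\cA$ assigns a
von Neumann algebra $\cA(I)$ to each interval, and a Hilbert space $H_0(S)$, the
vacuum sector, to each circle. One cuts the surface into discs, puts a vacuum
sector on each disc, and takes the Connes fusion $\boxtimes$ along the cuts.
The difficulty is to compare different ways of cutting, and to do so coherently.

\subsection*{Earlier constructions}
For the WZW models, conformal blocks and their factorization go back to
Tsuchiya, Ueno, and Yamada \cite{TUY}. For conformal nets, Bartels, Douglas, and
Henriques introduced the above candidate in \cite[Sec.~3.C]{I}, and proved
Theorems 1 and 2 below in \cite{II}. Theirs is the only proof that we know of.
It uses ``soccer ball decompositions'', in which some cells are attached along
their whole boundary, and it has three long parts. To show that any such
decomposition of a disc yields the vacuum, they compute the sectors of all
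spheres with holes in terms of fusion coefficients. To obtain coherence, they
prove that a $2$-complex of soccer ball decompositions is simply connected. To
glue along a circle $S$, they identify the Hilbert space of an annulus
canonically with $L^2\cA(S)$, which is the subject of \cite[App.~B]{II}.

In an algebraic setting, it is known that gluing discs along intervals is enough
to produce mapping class group representations for surfaces with boundary. This
rests on the ribbon graph models of Costello \cite{Cos} and Giansiracusa
\cite{Gia}; see M\"uller and Woike \cite{MW}. The latter authors also show, for
Drinfeld centers of pivotal finite tensor categories, that gluing along a circle
factors as gluing along an interval followed by a partial trace.

\subsection*{Surfaces with smooth boundary}
In this paper, conformal nets are irreducible. A \emph{surface} is a compact
oriented topological surface with a smooth structure on its (possibly empty)
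boundary. A \emph{homeomorphism} of surfaces is required to be a diffeomorphism
on the boundary, and either to preserve or to reverse the orientation. The
algebra $\cA(M)$ of a compact $1$-manifold $M$ is recalled in
Section~\ref{sec:quoted}.

\begin{theoremone}
Let $\cA$ be a conformal net of finite index. Every surface $\Sigma$ determines
an $\cA(\partial\Sigma)$-module $V(\Sigma)$, up to unitary isomorphisms that are
canonical up to phase, with the following properties.
\begin{enumerate}
\item[(a)] If $D$ is a disc, then $V(D)$ is the vacuum sector $H_0(\partial D)$.
\item[(b)] A homeomorphism $f\colon\Sigma\to\Sigma'$ induces, up to phase, a map
$V(f)\colon V(\Sigma)\to V(\Sigma')$, and $V(f\circ h)=V(f)V(h)$ up to phase.
Let $I\subset\partial\Sigma$ be an interval and $a\in\cA(I)$. If $f$ preserves
orientation, then $V(f)$ is unitary and $V(f)a=\cA(f)(a)V(f)$. Otherwise, $V(f)$
is antiunitary and $V(f)a=\cA(f)(a^*)V(f)$.
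\item[(c)] Up to phase, $V(f)$ depends only on the isotopy class of $f$ relative
to the boundary. It is continuous in $f$, from the $C^0$ topology on $\Sigma$
combined with the $C^\infty$ topology on $\partial\Sigma$ to the strong topology
modulo phases.
\item[(d)] Every irreducible $\cA(\partial\Sigma)$-module has finite multiplicity
in $V(\Sigma)$. In particular, $V(\Sigma)$ is finite dimensional when $\Sigma$ is
closed.
\end{enumerate}
\end{theoremone}

\subsection*{Factorization}
The second theorem says that $V$ turns gluing into fusion.

\begin{theoremtwo}
Let $\cA$ be a conformal net of finite index. Let $\Sigma_1$ and $\Sigma_2$ be
glued along a compact $1$-manifold $M$ in their boundaries, which may contain
both intervals and circles. Give the graph
$\partial\Sigma_1\cup_M\partial\Sigma_2$ a smooth structure extending those of
$\partial\Sigma_1$ and $\partial\Sigma_2$. Then there is a unitary
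\[
V(\Sigma_1\cup_M\Sigma_2)\,\cong\,V(\Sigma_1)\boxtimes_{\cA(M)}V(\Sigma_2),
\]
canonical up to phase, which intertwines the algebras of the unglued parts of
the boundary. These unitaries are associative up to phase. Together with
property {\rm(a)}, their existence determines $V$.
\end{theoremtwo}

\begin{remark*}
Call a surface \emph{bordered} if each of its components has nonempty boundary.
For bordered surfaces, our proof gives more than \cite{II}: the sector
$V(\Sigma)$, properties (a)--(c), and gluing along intervals are obtained for
every conformal net, whether or not its index is finite.
\end{remark*}

\subsection*{Arcs and slits}
We cut a bordered surface only along disjoint arcs. The discs in such a
decomposition of a disc are arranged in a tree, so their fusion is the vacuum by
repeated use of $H_0\boxtimes H_0\cong H_0$. The decompositions form a poset under
inclusion, and one elementary move shows that this poset is simply connected.
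Gluing along intervals then amounts to regrouping the discs.

Everything else is done by cutting a slit and taking the multiplicity space of
the vacuum on the new boundary circle. For a bordered surface this changes
nothing. For a closed surface it serves as the definition. To glue along a
circle, we glue along one half and regard the other half as a slit. The choice of
half is immaterial, because diffeomorphisms of the circle act by inner
automorphisms. Thus the genus zero computation and the canonical trivialization
of the annulus are no longer needed, and the soccer ball complex is replaced by
Lemma~\ref{lem:surgery}.

Several ideas are borrowed. From \cite{II} we keep the general scheme (fuse
vacuum sectors along a graph, fill holes with the vacuum, apply Schur's lemma,
and show that a space of choices is simply connected), the use of duality maps
to fix phases, and the approach to continuity. The surgery in
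Lemma~\ref{lem:surgery} is Hatcher's \cite{Hat}, applied to actual arcs instead
of isotopy classes. Closing a slit is a form of the propagation of vacua of
\cite{TUY}, and our treatment of circles parallels the factorization in
\cite{MW} mentioned above. No result of \cite{II} is used. The facts about nets
that we quote are listed in Section~\ref{sec:quoted}, and the proof in \cite{II}
also relies on them. We do not revisit the application to modularity given in
\cite[Sec.~3]{II}.

\section{Conformal nets and their sectors}

\subsection{Sectors}
We use the coordinate-free conformal nets of \cite[Sec.~1.A]{I}. Thus $\cA$
assigns a factor $\cA(I)$ to each smooth oriented compact interval, covariantly
for embeddings. Orientation reversing embeddings induce antihomomorphisms, so
that $\cA(\bar I)=\cA(I)^\op$. Four of the axioms will be used directly.
Subintervals with disjoint interiors have commuting algebras (\emph{locality}).
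The algebra of an interval $I\cup J$ is generated by $\cA(I)$ and $\cA(J)$
(\emph{strong additivity}). The algebras of disjoint subintervals generate their
spatial tensor product (the \emph{split property}). A diffeomorphism $\varphi$
supported in the interior of $I$ acts on $\cA(I)$ as $\Ad u_\varphi$ for some
unitary $u_\varphi\in\cA(I)$ (\emph{inner covariance}).

Let $N$ be a closed smooth oriented $1$-manifold. An \emph{$N$-sector} is a
Hilbert space with compatible normal actions of the algebras $\cA(I)$,
$I\subset N$, such that the algebras of pairwise disjoint intervals act through
their spatial tensor product. The last condition is automatic if $N$ is a
circle. By strong additivity, a bounded map is a morphism of sectors as soon as
it intertwines the algebras of finitely many intervals that cover $N$.

A unitary $U$ between sectors \emph{implements} an orientation preserving
diffeomorphism $\varphi$ if $Ua=\cA(\varphi)(a)U$ for all $I$ and all
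$a\in\cA(I)$. For orientation reversing $\varphi$, we ask for an antiunitary with
$Ua=\cA(\varphi)(a^*)U$. By locality and strong additivity, the unitary
$u_\varphi$ above implements $\varphi$ on every sector.

\subsection{Decompositions of surfaces}
A \emph{smooth structure} on a trivalent graph consists of compatible smooth
structures on all the intervals embedded in it, which near each vertex are given
by arc length for some metric on the three legs. (The definition in \cite{II}
asks instead for a smooth action of the symmetric group permuting the legs. It
is equivalent: linearize one transposition to get a metric on one leg, and carry
it to the other legs by the action.)

\begin{definition}
A \emph{decomposition} $X$ of a surface $\Sigma$ presents it as the result of
gluing finitely many surfaces $\Sigma_i$, the \emph{pieces}, along pairwise
disjoint intervals and circles in their boundaries, the \emph{seams}. Each seam
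must join two different pieces. The data include a smooth structure on the graph
$\bigcup_i\partial\Sigma_i$ that extends those of $\partial\Sigma$ and of the
$\partial\Sigma_i$.

We write $X\le Y$, and say that $Y$ \emph{refines} $X$, if every seam of $X$ is a
seam of $Y$, the smooth structures agree, and every piece of $Y$ lies in a piece
of $X$. In that case, $Y$ induces a decomposition $Y_i$ of each piece $\Sigma_i$
of $X$.
\end{definition}

Suppose that the seams of $X$ are intervals, and let $K_i$ be
$\partial\Sigma_i$-sectors. The algebra of a seam acts on the left on one of the
two adjacent sectors, and on the right on the other. We write $\Fus_X K_i$ for the
Connes fusion along all the seams. It may be computed in any order
(Appendix~\ref{app}), and we refer to the resulting identifications as
\emph{regrouping}. By locality, $\Fus_XK_i$ inherits actions of $\cA(I)$ for all
$I\subset\partial\Sigma\cap\partial\Sigma_i$.

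\subsection{Results that we quote}\label{sec:quoted}
The following hold for every conformal net.
\begin{enumerate}
\item[(N1)] \cite[Secs.~1.B and 2]{I} Each circle $S$ has an irreducible
\emph{vacuum sector} $H_0(S)$, defined up to isomorphism. If a smooth reflection
exchanges the two halves $I$ and $I'$ of $S$, one may take $H_0(S)=L^2\cA(I)$,
with $\cA(I')\cong\cA(I)^\op$ acting on the right. Every diffeomorphism $S\to S'$
is implemented by a map $H_0(S)\to H_0(S')$.
\item[(N2)] \cite[Sec.~1.C]{I} If a disc $D$ is decomposed into discs $D_1,D_2$
along an interval $I$, then
$H_0(\partial D_1)\boxtimes_{\cA(I)}H_0(\partial D_2)\cong H_0(\partial D)$,
compatibly with the algebras of the intervals $\partial D\cap\partial D_i$.
\item[(N3)] \cite[Sec.~1.B]{I} Let the interiors of the intervals $I_k$ cover a
circle $S$. Actions of the $\cA(I_k)$ that agree on overlaps and commute on
disjoint subintervals extend uniquely to an $S$-sector.
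\item[(N4)] \cite[Lem.~2.11]{I} On the diffeomorphisms supported in a fixed
compact subinterval of the interior of $I$, the map $\varphi\mapsto u_\varphi$ is
continuous from the $C^\infty$ topology to the strong topology modulo phases.
\end{enumerate}

The net has \emph{finite index} if, for a circle $S$ divided into consecutive
intervals $I_1,\dots,I_4$, the subfactor
$\cA(I_1)\vee\cA(I_3)\subset(\cA(I_2)\vee\cA(I_4))'$ on $H_0(S)$ has finite index.
For such nets we use two more facts, due in their original form to Kawahigashi,
Longo, and M\"uger \cite{KLM}.
\begin{enumerate}
\item[(F1)] \cite[Thm.~3.14]{I} A circle $S$ has finitely many irreducible sectors
$H_\lambda=H_\lambda(S)$ up to isomorphism, and every sector is a direct sum of
copies of them. Each $H_\lambda$ is dualizable as a bimodule over the algebras of
two complementary intervals, and the fusion of two irreducible sectors along an
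interval is a finite sum of irreducible sectors.
\item[(F2)] \cite[Thm.~3.24]{I} If an annulus with boundary circles $S$ and $S'$
is glued from two discs along two intervals, then the fusion of the two vacuum
sectors is isomorphic to $\bigoplus_\lambda H_\lambda(S)\otimes H_{\bar\lambda}(S')$.
Here $\bar\lambda$ is the dual of $\lambda$, and $\bar0=0$.
\end{enumerate}
In that case, we let $\cA(S)=\bigoplus_\lambda\mathbf B(H_\lambda)$ be the von
Neumann algebra generated by the $\cA(I)$, $I\subset S$, on
$\bigoplus_\lambda H_\lambda$. By (F2), they generate the same algebra on the
Hilbert space of an annulus, which is the definition adopted in \cite{II}. For a
compact $1$-manifold $M$, let $\cA(M)$ be the spatial tensor product of the
algebras of its components. Applying (F1) to one circle at a time, we see that
every $N$-sector is a direct sum of tensor products of sectors $H_\lambda$, one
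for each component of $N$. So $N$-sectors are the same as $\cA(N)$-modules, and
$\Fus_XK_i$ also makes sense when some of the seams are circles.

From topology we use the triangulation and classification of surfaces, the
Schoenflies theorem, and fragmentation: a homeomorphism of a closed surface that
is sufficiently close to the identity is a product of homeomorphisms supported
in discs \cite[Cors.~1.1 and 1.3]{EK}.

The next lemma is essentially \cite[Lem.~3.30]{I}. It does not need finite index.

\begin{lemma}\label{lem:sector}
If the seams of $X$ are intervals, then the actions on $\Fus_XK_i$ extend
uniquely to the structure of a $\partial\Sigma$-sector.
\end{lemma}

\begin{proof}
Uniqueness follows from strong additivity. Prolong each seam slightly inside the
boundary of each of its two pieces. As a module over the algebras of the
prolonged seams, $K_i$ is a summand of a multiple of any faithful module, for
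instance of a tensor product of vacuum sectors, one for each prolonged seam. So
(N2) shows that the actions on the two sides of an endpoint of a seam extend to
an interval of $\partial\Sigma$ around that endpoint. Now (N3) extends the
actions to all intervals; by strong additivity, its hypotheses need only be
checked on intervals that lie in a single piece. It remains to see that disjoint
intervals act through the spatial tensor product. By inner covariance we may
move them off the seams, and then this property is inherited from the $K_i$
(Appendix~\ref{app}).
\end{proof}

\section{The Hilbert space of a bordered surface}\label{sec:bordered}

In this section, $\cA$ is an arbitrary conformal net.

\subsection{Phases and choices}\label{sec:choices}
From now on, isomorphisms of sectors are unitary, and \emph{two unitary or
antiunitary maps are regarded as equal if they differ by a phase}. This
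convention is compatible with composition and with fusion. By Schur's lemma,
there is then exactly one isomorphism between any two copies of $H_0(S)$, and the
implementing maps in (N1) are unique.

Our choices will form posets. Suppose that a nonempty poset $\cP$ indexes sectors
$K_x$, with isomorphisms $K_y\to K_x$ for $x\le y$ that are compatible with
composition. A zigzag in $\cP$ yields an isomorphism between the sectors at its
ends. If $\cP$ is simply connected (which includes being connected), then any two
elements are joined by a zigzag, and the isomorphism does not depend on the
zigzag. The $K_x$ then constitute one sector, well defined in the sense of
Theorem~1.

Two monotone maps $Q\to\cP$ are homotopic if one is pointwise below the other. To
prove that $\cP$ is simply connected, it is therefore enough to join every
monotone map from a finite poset to a constant map by a chain of such
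homotopies.

\subsection{The construction}
A \emph{disc decomposition} is a decomposition whose pieces are discs and whose
seams are intervals. We identify it with its set of seams, each of which carries
a smooth structure along its length and at its two ends; refinement is then
inclusion. Any properly embedded arc can be given such smooth data. If the arc
is disjoint from the seams, it cuts one disc in two, so adding it produces a new
disc decomposition. Conversely, a seam may be deleted if its two discs meet
nowhere else.

Every bordered surface has a disc decomposition: present each component as a
disc with $1$-handles, and cut each handle twice. Call a subset of $\Sigma$
\emph{small} if it is a finite disjoint union of arcs in the interior, intervals
in the boundary, and discs that meet the boundary in one interval or not at all.
The components of a small set can be shrunk, by an ambient isotopy, until they
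miss a given system of arcs. Hence, for $\Sigma$ bordered and $F$ small, the poset
\[
\cP(\Sigma,F):=\{\text{disc decompositions of $\Sigma$ whose seams avoid $F$}\}
\]
is nonempty. We shall see in Lemma~\ref{lem:surgery} that it is simply connected.

For a disc decomposition $X$, define the $\partial\Sigma$-sector
\[
V(\Sigma;X):=\Fus_X H_0(\partial D),
\]
where $D$ runs over the discs of $X$.

\begin{theorem}\label{thm:bordered}
For a bordered surface $\Sigma$, the sectors $V(\Sigma;X)$ are canonically
identified with one another, and so define a sector $V(\Sigma)$. For every
decomposition $X$ of $\Sigma$ along intervals, there is a canonical isomorphism
\[
g_X\colon V(\Sigma)\to\Fus_XV(\Sigma_i).
\]
If $X\le Y$ are two such decompositions then, after regrouping,
\begin{equation}\label{eq:assoc}
g_Y=\big(\Fus_X\,g_{Y_i}\big)\circ g_X.
\end{equation}
\end{theorem}

\begin{proof}
If $Y$ is a disc decomposition of a disc $D$, then each seam separates $D$ into
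two discs. By (N2) and induction on the number of seams,
$V(D;Y)\cong H_0(\partial D)$. Now let $X\le Y$ be disc decompositions of
$\Sigma$. Fusing these isomorphisms over the discs of $X$ gives a refinement map
\[
V(\Sigma;Y)=\Fus_XV(D;Y|_D)\longrightarrow\Fus_XH_0(\partial D)=V(\Sigma;X).
\]
For $X\le Y\le Z$, the two maps $V(\Sigma;Z)\to V(\Sigma;X)$ are fusions of
isomorphisms $V(D;Z|_D)\to H_0(\partial D)$, so they agree by Schur's lemma. As
$\cP(\Sigma,\emptyset)$ is simply connected, $V(\Sigma)$ is well defined.

Let $X$ be any decomposition along intervals. Its pieces are bordered. Choose a
disc decomposition $Z_i$ of each piece, avoiding the seams of $X$. Then
$Z=X\cup\bigcup_iZ_i$ is a disc decomposition of $\Sigma$, and we let $g_X$ be the
regrouping $V(\Sigma;Z)=\Fus_XV(\Sigma_i;Z_i)$. It commutes with refinement of the
$Z_i$, and each $Z_i$ ranges over a connected poset, so $g_X$ does not depend on
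these choices. If we compute \eqref{eq:assoc} with a disc decomposition that
refines $Y$, then both sides are regroupings, and so they agree.
\end{proof}

\subsection{Surgery on arcs}
The following lemma completes the proof.

\begin{lemma}\label{lem:surgery}
If $\Sigma$ is bordered and $F$ is small, then $\cP(\Sigma,F)$ is simply connected.
\end{lemma}

\begin{proof}
Let $Y\colon Q\to\cP(\Sigma,F)$ be a monotone map from a finite poset. By the
\emph{arcs} of $Y$ we mean the finitely many seams that occur in some $Y(q)$. Two
different arcs are \emph{companions} if they occur in the same $Y(q)$. Companions
are disjoint.

We use a single move. Let $a$ be an arc of $Y$. Let $E\subset\Sigma$ be a disc
that avoids $F$ and the companions of $a$, and that is bounded by $a$, by one or
two further proper arcs disjoint from $a$ and from each other, and by intervals
of $\partial\Sigma$. Give the new arcs any smooth data. If $a\in Y(q)$, then $E$
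lies in one of the two discs adjacent to $a$, and it meets the other one only
along $a$. Adding the new arcs therefore gives a disc decomposition $Y^+(q)$ that
has $E$ as a piece, and deleting $a$ from it gives a disc decomposition $Y'(q)$.
If $a\notin Y(q)$, put $Y^+(q)=Y'(q)=Y(q)$. The maps $Y^+$ and $Y'$ are monotone,
and $Y\le Y^+\ge Y'$. So we may \emph{replace $a$ by the new arcs} without
changing the homotopy class of $Y$.

Fix a triangulation of $\Sigma$. A thin open strip along one side of an arc $a$
contains a piecewise linear arc parallel to $a$, and we can replace $a$ by it,
taking for $E$ the region between the two. Doing this to the seams of one
decomposition, we find an element $X\in\cP(\Sigma,F)$ with piecewise linear seams.
Doing it to the arcs of $Y$ in turn, we make them piecewise linear and
transverse to the seams of $X$.

Suppose that some arc of $Y$ crosses a seam of $X$. Follow that seam from one of
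its endpoints until it first meets an arc $a$ of $Y$, and let $\sigma$ be the
segment traversed. Then $a\cup\sigma$ avoids $F$ and the companions of $a$. Take a
thin regular neighborhood of $a\cup\sigma$, and let $E$ be the part of it that
lies on the same side of $a$ as $\sigma$. In the picture, $\partial\Sigma$ is
thick, $X$ is dashed, and $E$ is shaded.
\[
\begin{tikzpicture}[scale=.85]
\fill[gray!25] (-3,1.6) -- (3,1.6) -- (3,1.2) -- (.5,1.2) -- (.5,0) -- (-.5,0)
  -- (-.5,1.2) -- (-3,1.2) -- cycle;
\draw[very thick] (-3,.7) -- (-3,2.1) (3,.7) -- (3,2.1) (-1.1,0) -- (1.1,0);
\draw (-3,1.6) -- (3,1.6);
\draw (-3,1.2) -- (-.5,1.2) -- (-.5,0) (3,1.2) -- (.5,1.2) -- (.5,0);
\draw[dashed] (0,0) -- (0,2.2) (2.2,.6) -- (2.2,2.2);
\node at (-1.6,1.85) {$a$};
\node at (-1.6,.92) {$a'$};
\node at (1.3,.92) {$a''$};
\node at (.23,.7) {$\sigma$};
\end{tikzpicture}
\]
Replace $a$ by $a'$ and $a''$. Together, these cross $X$ once less than $a$ does,
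so the total number of crossings of the arcs of $Y$ with $X$ decreases. After
finitely many steps all the arcs are disjoint from $X$, and then
$Y\le Y\cup X\ge X$ joins $Y$ to a constant map.
\end{proof}

\section{The Hilbert space of an arbitrary surface}

From now on, $\cA$ has finite index.

\subsection{Closing slits}
Cutting $\Sigma$ open along an arc $J$ in its interior doubles the interior
points of $J$, and creates a boundary circle $C_J$. A \emph{slit} is such an arc,
together with a smooth structure on $C_J$. For a finite set $B$ of disjoint
slits, let $\Sigma_B$ be the surface cut open along all of them. For a
$\partial\Sigma_B$-sector $K$, let
\[
K^B:=\hom\Big(\bigotimes_{J\in B}H_0(C_J),\,K\Big)
\]
be the multiplicity space of the vacuum on the new circles. It is a
$\partial\Sigma$-sector. By (F1), $K$ is a sum of tensor products with a separate
factor for each $C_J$, so $K\mapsto K^B$ commutes with fusion along seams that
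avoid the slits. When we apply this notation to a piece of $\Sigma$, only the
slits in that piece are meant.

\begin{proposition}\label{prop:close}
For bordered $\Sigma$, there are canonical isomorphisms
$c_B\colon V(\Sigma_B)^B\to V(\Sigma)$ such that:
\begin{enumerate}
\item[(i)] $g_X\circ c_B=(\Fus_Xc_B)\circ(g_X)^B$ for every decomposition $X$ along
intervals that avoid~$B$;
\item[(ii)] $c_{B\sqcup B'}=c_B\circ(c_{B'})^B$, where $c_{B'}$ refers to the
surface $\Sigma_B$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $\Sigma=D$ be a disc. If $B$ consists of one slit, then $D_B$ is an
annulus, and $V(D_B)^B\cong H_0(\partial D)$ by (F2). In general, cut $D$ into
discs containing at most one slit each. Theorem~\ref{thm:bordered} shows that
$V(D_B)^B$ is the fusion of their vacuum sectors, which is again
$H_0(\partial D)$. So there is exactly one isomorphism $c_B$, and by Schur's lemma
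it satisfies (i) for all disc decompositions of $D$ that avoid $B$.

For general $\Sigma$, choose $X\in\cP(\Sigma,B)$ and define $c_B$ by (i). By
\eqref{eq:assoc} and the case of a disc, refining $X$ does not change $c_B$. As
$\cP(\Sigma,B)$ is connected, $c_B$ is independent of $X$. For an arbitrary $X$,
(i) follows from \eqref{eq:assoc} on refining $X$ to an element of
$\cP(\Sigma,B)$. Finally, (i) reduces (ii) to the case of a disc, where it holds
by Schur's lemma.
\end{proof}

Now let $\Sigma$ be any surface. Call $B$ \emph{admissible} if $\Sigma_B$ is
bordered. For $B$ admissible, the isomorphisms
\[
(c_{B'})^B\colon V(\Sigma_{B\sqcup B'})^{B\sqcup B'}\to V(\Sigma_B)^B
\]
are defined, and by (ii) they are compatible with composition. The poset of
admissible sets is simply connected. Indeed, finitely many arcs cannot cover a
component of $\Sigma$. So, given finitely many admissible sets $B$, there is an
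admissible $B'$ disjoint from all of them, and $B\subset B\sqcup B'\supset B'$ is a
contraction.

\begin{definition}\label{def:V}
For a surface $\Sigma$, we set $V(\Sigma):=V(\Sigma_B)^B$, where $B$ is any
admissible set of slits.
\end{definition}

By Section~\ref{sec:choices}, this is a well defined $\partial\Sigma$-sector, that
is, an $\cA(\partial\Sigma)$-module. For bordered $\Sigma$ we may take
$B=\emptyset$, and we recover the sector of Theorem~\ref{thm:bordered}.

\subsection{The action of homeomorphisms}
A homeomorphism $f\colon\Sigma\to\Sigma'$ carries an admissible set $B$ and a disc
decomposition $X$ of $\Sigma_B$ to corresponding data for $\Sigma'$, the smooth
structures being pushed forward. By (N1), its restrictions to the circles
$\partial D$ and $C_J$ are implemented on their vacuum sectors. The implementing
maps induce
\begin{equation}\label{eq:Vf}
V(f)\colon V(\Sigma_B;X)^B\to V(\Sigma'_{fB};fX)^{fB}.
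\end{equation}
All our identifications were built from regrouping and from the unique
isomorphisms between copies of a vacuum sector. They therefore commute with the
maps \eqref{eq:Vf}. Thus $V(f)\colon V(\Sigma)\to V(\Sigma')$ is well defined, and
$g_X$ and $c_B$ are natural for homeomorphisms.

\begin{maintheorem}\label{thm:main1}
The assignments $\Sigma\mapsto V(\Sigma)$ and $f\mapsto V(f)$ have properties
{\rm(a)}, {\rm(b)}, and {\rm(c)} of Theorem~1.
\end{maintheorem}

We first compute $V(f)$ in two special cases.

\begin{lemma}\label{lem:local}
Let $f\colon\Sigma\to\Sigma$ be supported in a disc $E$. If $E$ avoids
$\partial\Sigma$, then $V(f)=1$. If $E\cap\partial\Sigma$ is an interval, and
$\varphi=f|_{\partial\Sigma}$ is supported in its interior, then $V(f)=u_\varphi$.
\end{lemma}

\begin{proof}
Choose $B$ and $X$ avoiding $E$. Then $f$ preserves every disc of $X$. It is the
identity on all the circles involved in \eqref{eq:Vf}, except possibly on the
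boundary of the disc containing $E$, where it is implemented by $u_\varphi$.
\end{proof}

\begin{lemma}\label{lem:near}
If $f\colon\Sigma\to\Sigma$ fixes $\partial\Sigma$ pointwise and is sufficiently
$C^0$-close to the identity, then $V(f)=1$.
\end{lemma}

\begin{proof}
Write $f$ as the product of a map supported on the closed components and a map
supported on the others. The first acts trivially, by fragmentation and
Lemma~\ref{lem:local}. To treat the second, we may slit the closed components,
and so assume that $\Sigma$ is bordered.

Fix a disc decomposition $X$, and thicken its seams $a$ to disjoint rectangles
$R_a$, each bounded by two parallel copies of $a$ and two intervals of
$\partial\Sigma$. The parallel copies form another disc decomposition $X'$. If $f$
is close to the identity, then $f(a)$ is a proper arc in $R_a$ with the same
endpoints as $a$. By the Schoenflies theorem, there is a homeomorphism $h$ that
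agrees with $f$ on every $a$ and is the identity outside the interiors of the
$R_a$. Now \eqref{eq:Vf} only involves the boundaries of the discs. Computing with
$X$ gives $V(f)=V(h)$, and computing with $X'$ gives $V(h)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
For (a), use no slits and no seams. Property (b) holds on vacuum sectors, hence
for \eqref{eq:Vf}; equivariance need only be checked on intervals that lie in a
single disc, by strong additivity. If $f_t$ is an isotopy relative to the
boundary, then Lemma~\ref{lem:near}, applied to $f_s^{-1}f_t$, shows that $V(f_t)$
is locally constant in $t$, hence constant.

By (b), it is enough to prove continuity at the identity of $\Sigma$. Cover
$\partial\Sigma$ by the interiors of intervals $L_1,\dots,L_r$. For $f$ near the
identity, a partition of unity gives
$f|_{\partial\Sigma}=\varphi_1\cdots\varphi_r$, where $\varphi_k$ is supported in a
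fixed compact subinterval of the interior of $L_k$, and tends to the identity as
$f$ does. Extend $\varphi_k$ to a homeomorphism $f_k$, supported in a collar
$L_k\times[0,1]$, by $(x,t)\mapsto((1-t)\varphi_k(x)+tx,\,t)$. Then
$f=f_1\cdots f_rh$, where $h$ fixes $\partial\Sigma$ and tends to the identity. By
the two lemmas, $V(f)=u_{\varphi_1}\cdots u_{\varphi_r}$ for $f$ close enough to the
identity, and this tends to $1$ by (N4).
\end{proof}

For bordered surfaces, this subsection can be read with $B=\emptyset$ throughout.
It then makes no use of finite index, which justifies the remark in the
introduction.

\subsection{Factorization}
We now extend the maps $g_X$ to all surfaces and all decompositions.

\begin{maintheorem}\label{thm:main2}
For every decomposition $X$ of a surface $\Sigma$, there is a canonical unitary
\[
g_X\colon V(\Sigma)\to\Fus_XV(\Sigma_i).
\]
It intertwines the algebras of the intervals in
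$\partial\Sigma\cap\partial\Sigma_i$, it is natural for homeomorphisms, and it
satisfies \eqref{eq:assoc} whenever $X\le Y$.
\end{maintheorem}

With two pieces, this is the isomorphism of Theorem~2. With three pieces,
\eqref{eq:assoc} shows that the ways of gluing in two steps all agree, which is
associativity. With no seams, the theorem says that $V$ takes disjoint unions to
tensor products.

The proof rests on an algebraic counterpart of closing a slit. We construct it
with no phase ambiguity, since independent phases for different $\lambda$ would
not combine to a single phase.

\begin{lemma}\label{lem:circle}
Let a circle $S$ be divided into two intervals $I$ and $J$. For a $\bar S$-sector
$H$ and an $S$-sector $K$, there is a canonical unitary
\[
z\colon\hom_{\cA(J),\cA(J)}\big(L^2\cA(J),\,H\boxtimes_{\cA(I)}K\big)
\longrightarrow H\boxtimes_{\cA(S)}K.
\]
It is natural in $H$ and $K$ and for diffeomorphisms of circles, and it is
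unchanged if we exchange $H$ and $K$ and reverse $S$.
\end{lemma}

\begin{proof}
By (F1), it is enough to define $z$ for $H=\overline{H_\mu}$ and $K=H_\lambda$. The
target is canonically $\IC$ if $\mu=\lambda$, and zero otherwise. The conjugate of
a dualizable bimodule is its dual \cite[Cor.~6.12]{D}. So, by Frobenius
reciprocity, the source is the space of bimodule maps $H_\mu\to H_\lambda$. By
strong additivity these are the maps of sectors, and so the source has the same
dimension as the target.

For $\mu=\lambda$ we need a preferred unit vector in the source. On $H_\lambda$, the
subfactor $\cA(J)\subset\cA(I)'$ is irreducible and of finite index, so it has a
unique normal conditional expectation $\varepsilon$. The formula
$\sqrt\omega\mapsto\sqrt{\omega\circ\varepsilon}$, for $\omega$ a positive normal
functional, defines an isometry of bimodules
\[
r\colon L^2\cA(J)\to L^2(\cA(I)')\cong\overline{H_\lambda}\boxtimes_{\cA(I)}H_\lambda,
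\]
where the last identification is the canonical one \cite[Prop.~3.1]{Sau}. Set
$z(r)=1$. Among the unit vectors of the source, $r$ is the only one that preserves
the positive cones of the two $L^2$-spaces. This characterization is invariant
under linear and antilinear isomorphisms of the data and under passage to
opposite algebras, which gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Choose an admissible set $B_i$ in each piece $\Sigma_i$, $i=1,\dots,n$. For each
circular seam $S$, choose a smooth parametrization $\theta\colon S^1\to S$, and let
$I$ and $J$ be the images of the upper and lower half circles. Let $B_0$ be the
set of these arcs $J$, and put $B=B_0\sqcup B_1\sqcup\dots\sqcup B_n$. Then
$\Sigma_B$ is glued from the bordered surfaces $(\Sigma_i)_{B_i}$ along intervals,
namely the intervals $I$ and the non-circular seams of $X$. Call this
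decomposition $X'$. Arc length with respect to $\theta$ provides its smooth
structure at the ends of $I$, and hence makes $J$ a slit, for which we may take
$H_0(C_J)=L^2\cA(J)$. The set $B$ is admissible, because disjoint intervals cannot
cover a boundary circle. We define $g_X$ as the composite
\[
V(\Sigma)=V(\Sigma_B)^B\xrightarrow{\;g_{X'}\;}
\big(\Fus_{X'}V((\Sigma_i)_{B_i})\big)^B
=\big(\Fus_{X'}V(\Sigma_i)\big)^{B_0}
\xrightarrow{\;z\;}\Fus_XV(\Sigma_i).
\]
The last arrow applies Lemma~\ref{lem:circle} once for each circular seam. By
(F1), each $V(\Sigma_i)$ is a sum of tensor products with a separate factor for
each boundary circle, and the map $z$ for $S$ involves only the two factors that
belong to $S$. So the various maps $z$ commute with one another, with regrouping,
and with isomorphisms of the sectors $V(\Sigma_i)$. Every arrow intertwines the
algebras of the intervals in $\partial\Sigma\cap\partial\Sigma_i$, and the
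construction is natural for homeomorphisms if the choices are transported along
them.

By Proposition~\ref{prop:close}(i), applied to $\Sigma_B$ and $X'$, enlarging the
$B_i$ does not change $g_X$. So $g_X$ is independent of the $B_i$.

Next we vary the parametrization $\theta$ of one seam $S$, and write $g^\theta$ for
the resulting map. Precomposing $\theta$ with the reflection of $S^1$ in the
vertical axis changes nothing. Since $\Diff_+(S)$ is generated by diffeomorphisms
supported in intervals, it is enough to compare $g^\theta$ with
$g^{\varphi\theta}$, for $\varphi$ supported in the interior of an interval
$L\subset S$. Extend $\varphi$, by the collar formula used above, to a
homeomorphism $f$ of $\Sigma$ that preserves the pieces and is supported in an
interior disc $L\times[-1,1]$ meeting no other seam. Naturality gives
\[
g^{\varphi\theta}\circ V(f)=T\circ g^\theta,
\]
where $T$ is induced by the maps $V(f|_{\Sigma_i})$ and by the automorphism
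$\Ad u$ of $A=\cA(S)$, with $u=u_\varphi$. By Lemma~\ref{lem:local}, $V(f)=1$. By
the same lemma, $V(f|_{\Sigma_i})$ is right multiplication by $u^*$ on the right
$A$-module $H$ adjacent to $S$, it is left multiplication by $u$ on the adjacent
left module $K$, and it is the identity on the other pieces. Recall that
$H\boxtimes_AK$ is a completion of
$\hom(L^2A_A,H_A)\otimes_AL^2A\otimes_A\hom({}_AL^2A,{}_AK)$. In these terms, $T$ is
given by
\[
x\otimes\xi\otimes y\;\longmapsto\;xu^*\otimes u\xi u^*\otimes uy
\;=\;x\otimes\xi\otimes y.
\]
So $T=1$, and $g^{\varphi\theta}=g^\theta$.

Finally, let $X\le Y$. Make the choices needed for $g_Y$, and use the same ones for
the $g_{Y_i}$. For $g_X$, use the same parametrizations again, and let $B_i$ be the
set of all the slits that enter into $g_{Y_i}$. Then $X$ and $Y$ give rise to the
same set $B$, and $X'\le Y'$. By Theorem~\ref{thm:bordered} and the commutation
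properties of $z$, both sides of \eqref{eq:assoc} consist of $g_{Y'}$ followed by
one map $z$ for each circular seam of $Y$.
\end{proof}

\subsection{Finiteness and uniqueness}
It remains to prove part (d) of Theorem~1 and the last assertion of Theorem~2.

\begin{proposition}
For every surface $\Sigma$, the sector $V(\Sigma)$ is a finite sum of irreducible
sectors.
\end{proposition}

\begin{proof}
This holds for a disc, and by (F2) for an annulus. A pair of pants is glued from
two annuli along an interval $I$, so its sector is
$\bigoplus_{\lambda,\mu}H_\lambda\otimes H_\mu\otimes
(H_{\bar\lambda}\boxtimes_{\cA(I)}H_{\bar\mu})$, which is a finite sum by (F1).
Every surface has a decomposition along circles into discs, annuli, and pairs of
pants. Now apply Theorem~\ref{thm:main2}, and recall that
$\overline{H_\mu}\boxtimes_{\cA(S)}H_\lambda$ is $\IC$ or $0$.
\end{proof}

\begin{proposition}
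Let $V'$ assign a $\partial\Sigma$-sector to every surface $\Sigma$. Suppose that
$V'(D)\cong H_0(\partial D)$ for discs, and that $V'$ admits gluing isomorphisms as
in Theorem~2. Then $V'(\Sigma)\cong V(\Sigma)$ for all $\Sigma$. If $V'$ satisfies
Theorems~\ref{thm:main1} and~\ref{thm:main2} in full, then these isomorphisms can
be chosen canonically, and they are natural for homeomorphisms.
\end{proposition}

\begin{proof}
Every surface is built by attaching one disc at a time: remove a disc from each
closed component, take a disc decomposition of the rest, and put the removed
discs back last. By strong additivity, the gluing isomorphism determines the
sector at each stage from the previous one. This proves the first claim.

For the second, let $g'_X$ be the gluing maps of $V'$. If $X$ is a disc
decomposition of a bordered surface, then
$g_X^{-1}g'_X\colon V'(\Sigma)\to V(\Sigma)$ is unchanged under refinement, by
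\eqref{eq:assoc} and Schur's lemma. It is therefore independent of $X$, and hence
natural. For general $\Sigma$, remove a disc from each closed component and glue it
back. This gives an isomorphism that is natural in $\Sigma$ together with the
chosen discs. Any two choices differ by a homeomorphism that is isotopic to the
identity relative to the boundary, so they give the same isomorphism.
\end{proof}

\appendix

\section{Fusion along a graph}\label{app}

Fusion along a graph was introduced in \cite[App.~A]{II}. We derive the properties
that we need from the principle that a normal functor on modules is determined
by its value on the standard module \cite{Rie}.

Consider a finite oriented graph in which no edge joins a vertex to itself, with
a von Neumann algebra $A_e$ for each edge. Let $A_v$ be the spatial tensor product
of the $A_e$ over the edges entering $v$ and of the $A_e^\op$ over the edges
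leaving $v$, and let $K_v$ be an $A_v$-module. In our application, the vertices are
the pieces and the edges are the seams.

Pick two vertices $v$ and $w$, fuse $K_v$ with $K_w$ over the tensor product of the
algebras on the edges that join them (over $\IC$ if there are none), delete those
edges, and merge $v$ with $w$. If $K_v$ is the standard module
$L^2A_v=\bigotimes_{e\ni v}L^2A_e$, and likewise for $w$, then the result is the
tensor product of the $L^2A_e$ over all edges that meet $v$ or $w$. This is a module
over the algebra of the merged vertex. Every module is a summand of a multiple
of the standard one, so the same is true in general, and we can continue until
one vertex is left.

Each order of merging defines a functor of the $K_v$, which in each variable is
normal and preserves adjoints and direct sums. On the standard modules, all these
functors give $\bigotimes_eL^2A_e$, with the same actions of the algebras
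$\operatorname{End}_{A_v}(L^2A_v)$. This identification extends uniquely to a
natural unitary isomorphism: first to multiples of the standard modules, whose
endomorphisms are matrices over those algebras, and then to their summands. These
are the regrouping isomorphisms. By uniqueness, every diagram formed from them
commutes.

The same reduction to standard modules proves three further facts. Reversing an
edge $e$ and replacing $A_e$ by $A_e^\op$ does not change the fusion. If the $K_v$
factor as tensor products according to a partition of the edges, then so does the
fusion. If each $K_v$ is a module over $A_v\mathbin{\bar\otimes}C_v$, for further
von Neumann algebras $C_v$, then the fusion is a module over the spatial tensor
product of the $C_v$. Finally, like Connes fusion itself, the construction is
functorial for linear and for antilinear isomorphisms of all the data.

\begin{thebibliography}{99}

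\bibitem{D}
A.~Bartels, C.~L. Douglas, and A.~Henriques.
\newblock Dualizability and index of subfactors.
\newblock {\em Quantum Topol.}, 5:289--345, 2014. arXiv:1110.5671.

\bibitem{I}
A.~Bartels, C.~L. Douglas, and A.~Henriques.
\newblock Conformal nets I: coordinate-free nets.
\newblock {\em Int. Math. Res. Not.}, 2015(13):4975--5052. arXiv:1302.2604.

\bibitem{II}
A.~Bartels, C.~L. Douglas, and A.~Henriques.
\newblock Conformal nets II: conformal blocks.
\newblock {\em Comm. Math. Phys.}, 354:393--458, 2017. arXiv:1409.8672.

\bibitem{Cos}
K.~Costello.
\newblock The $A$-infinity operad and the moduli space of curves.
\newblock arXiv:math/0402015, 2004.

\bibitem{EK}
R.~D. Edwards and R.~C. Kirby.
\newblock Deformations of spaces of imbeddings.
\newblock {\em Ann. of Math. (2)}, 93:63--88, 1971.

\bibitem{Gia}
J.~Giansiracusa.
\newblock The framed little 2-discs operad and diffeomorphisms of handlebodies.
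\newblock {\em J. Topol.}, 4:919--941, 2011.

\bibitem{Hat}
A.~Hatcher.
\newblock On triangulations of surfaces.
\newblock {\em Topology Appl.}, 40:189--194, 1991.

\bibitem{KLM}
Y.~Kawahigashi, R.~Longo, and M.~M\"uger.
\newblock Multi-interval subfactors and modularity of representations in
conformal field theory.
\newblock {\em Comm. Math. Phys.}, 219:631--669, 2001.

\bibitem{MW}
L.~M\"uller and L.~Woike.
\newblock Categorified open topological field theories.
\newblock arXiv:2406.11605, 2024.

\bibitem{Rie}
M.~A. Rieffel.
\newblock Morita equivalence for $C^*$-algebras and $W^*$-algebras.
\newblock {\em J. Pure Appl. Algebra}, 5:51--96, 1974.

\bibitem{Sau}
J.-L. Sauvageot.
\newblock Sur le produit tensoriel relatif d'espaces de Hilbert.
\newblock {\em J. Operator Theory}, 9:237--252, 1983.

\bibitem{TUY}
A.~Tsuchiya, K.~Ueno, and Y.~Yamada.
\newblock Conformal field theory on universal family of stable curves with gauge
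symmetries.
\newblock {\em Adv. Stud. Pure Math.}, 19:459--566, 1989.

\end{thebibliography}

\end{document}
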